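\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}

\title[Positive quaternionic K\"ahler manifolds are symmetric]
{Positive quaternionic K\"ahler manifolds are symmetric: a short proof}
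\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a complete positive quaternionic K\"ahler manifold is a Wolf space.
The proof is the same in every quaternionic dimension $n\ge1$, so it covers the theorem of
Daura Serrano, Gohr, Lawn and Schedler for $n\le14$. As in the recent proofs by OpenAI and by
Hu, Liu and Wan, we obtain a contact vector field from the deformations of a twistor fiber
through a fixed point.

Three changes shorten the argument. A Newton polygon on the symplectic cone replaces the
compactified moduli space of conics. The real structure replaces the reduction to Picard number
one. Finally, the vector field is integrated directly to a geodesic symmetry, so that no
classification of contact manifolds is needed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The LeBrun--Salamon conjecture}
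For $n\ge2$, a quaternionic K\"ahler structure on a Riemannian manifold $(M^{4n},g)$ is a
reduction of the holonomy to $\Sp(n)\Sp(1)$. It is recorded by a parallel subbundle
$Q\subset\End(TM)$ whose fibers are copies of the imaginary quaternions, and it forces $g$ to be
Einstein. For $n=1$ we adopt the usual convention: $g$ is Einstein and self-dual, and $Q$ is the
half of $\Lambda^2T^*M$ on which the Weyl tensor vanishes. In both cases $M$ is called positive
if its scalar curvature is. The compact, simply connected, symmetric examples are the Wolf
spaces, listed in \cite{Wolf}. LeBrun and Salamon \cite{LS} predicted that there are no others.

\begin{conjecture}\label{conj:LS}
A positive quaternionic K\"ahler manifold which is connected and complete is homothetic to a
Wolf space.
\end{conjecture}

\subsection{Interpretation via the symplectic cone and the Killing form}\label{subsec:model}
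The twistor space $Z$ of $M$ is a contact Fano manifold, and the punctured cone $X$ over it has
an exact symplectic form $d\theta$. For a Wolf space, $X$ is the minimal nilpotent orbit of a
simple Lie algebra. This case is not used in the proof, but it shows what to look for.

Fix $\hat y$ in this orbit, and scale the Killing form so that
$[\hat y,[\hat y,x]]=2\langle x,\hat y\rangle\hat y$. Through a general $x\in X$ passes the curve
\begin{equation}\label{eq:model}
 \phi(t)=x+\frac tc\,[\hat y,x]+t^2\hat y,\qquad c^2=\langle x,\hat y\rangle,
\end{equation}
which lies in $X$ and projects to a conic in $Z$. For a suitable scaling of $\theta$ we have
$\phi^*\theta=c\,dt$. Thus conics and the contact form determine both the Killing form, which is
$c^2$, and the bracket, which is $c\,\dot\phi(0)$.

Conics and the number $c$ make sense on every twistor space. However, several conics might join
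two given points, so at first $c^2$ is only a multivalued algebraic function of $x$. The main
task is to show that it is single-valued and has no poles.

\subsection{A short proof of the conjecture: main and previous results}
We prove Conjecture~\ref{conj:LS} with no restriction on the dimension.

\begin{theorem}\label{thm:main}
Let $M$ be a connected complete positive quaternionic K\"ahler manifold of quaternionic
dimension $n\ge1$. Then $M$ is compact, simply connected and symmetric. Hence it is homothetic
to a Wolf space.
\end{theorem}

The case $n=1$ is due to Hitchin \cite{Hitchin} and Friedrich--Kurke \cite{FK}, the case $n=2$
to Poon--Salamon \cite{PS}, and the cases $n=3,4$ to Buczy\'nski--Wi\'sniewski \cite{BW}.
Daura Serrano, Gohr, Lawn and Schedler \cite{DGLS} reached $n\le14$. They bound the isometry
group of a minimal counterexample from above by torus actions, and from below by an index whose
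positivity is certified dimension by dimension.

In all dimensions $n\ge2$, the theorem is due to OpenAI \cite{OAI}, who classify all contact
Fano manifolds, and independently to Hu, Liu and Wan \cite{HLW}; see also \cite{HLW2}.
Fu \cite{Fu} combined and simplified these arguments. Ye \cite{Ye} gave another proof, by
extending the curvature tensor over a compactified space of conics. Earlier, Wi\'sniewski
\cite{Wis} had studied the conics through two points of a contact Fano manifold, and
Buczy\'nski \cite{Buc} had recovered the Killing form from chains of lines. For the contents of
\cite{OAI} and \cite{Wis} we rely on the accounts in \cite{Fu,Ye}.

Our argument runs as follows. We compute $dc$ in terms of the velocity $\dot\phi(0)$
(Section~\ref{sec:conics}) and show that $c\,\dot\phi(0)$ stays bounded when a conic degenerates
(Section~\ref{sec:newton}). By Liouville's theorem, every branch of $c^2$ is then a polynomial
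along rational curves of minimal degree, and this rules out monodromy
(Section~\ref{sec:section}). The Hamiltonian vector field of $c^2$ gives a geodesic symmetry of
$M$ (Section~\ref{sec:symmetry}).

The overall plan comes from \cite{OAI,HLW}. The quantities $c^2$ and $c\,\dot\phi(0)$ are their
two-point tensor, written on the cone. Lemma~\ref{lem:variation} is a Hamiltonian form of the
contact property in \cite[\S4]{HLW}, and Proposition~\ref{prop:bound}(i) corresponds to the
cancellation of poles in \cite[\S5]{OAI} and \cite[Proposition~3.3]{HLW}. Testing a multivalued
section on minimal rational curves is a method of Hwang and Mok \cite{HM} and of Hwang; the
version closest to ours is \cite[Lemma~3.3]{Fu}.

Our contribution is to carry out this plan with much less. The shortest earlier proof that we
know is Fu's, specialized to twistor spaces so that his construction of conics can be skipped.
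That proof and the one in \cite{HLW} rest on four ingredients, and we remove all four.
\begin{enumerate}
\item \emph{The reduction to $\Pic Z=\mathbf Z[L]$ by Mori theory} \cite{LS,KPSW}, where $L$ is
the contact line bundle. We observe instead that a rational curve and its conjugate add up to a
multiple of a twistor fiber (Lemma~\ref{lem:test}). Quaternionic projective spaces and complex
Grassmannians are then covered by the general argument.
\item \emph{The stack of stable maps and the local model of its universal conic.} We use a
Newton polygon with at most three slopes, and one residue (Proposition~\ref{prop:bound}).
\item \emph{The theory of contact lines and their tangent directions} \cite{Keb}. On the cone,
the formula for $dc$ makes it unnecessary.
\item \emph{The recognition of $Z$ as an adjoint variety}, by Boothby's or Beauville's theorem
(see \cite{Bea}), \emph{followed by LeBrun's uniqueness theorem for the metric} \cite{LeBrun}.
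We construct the geodesic symmetries themselves (Proposition~\ref{prop:symmetry}).
\end{enumerate}
The remaining inputs are the twistor construction, three basic facts about deformations of
rational curves, and textbook geometry. No result of \cite{DGLS,OAI,HLW,HLW2,Fu,Ye} is used,
and neither is any low-dimensional case. Since we need the real structure, we do not reprove the
classification of all contact Fano manifolds.

\subsection{AI use}
The text and proofs of this article were produced by an AI system. No computer calculation is
involved. The proof has not been formalized or refereed.

\section{The twistor space and its conics through a point}\label{sec:conics}

This section first lists the standard facts that we need. It then introduces the function $c$
and computes its differential. Throughout, $M$ is as in Theorem~\ref{thm:main}. It is compact by
Myers' theorem.

\subsection{The twistor construction}
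Let $\pi\colon Z\to M$ be the bundle of two-spheres formed by the complex structures $J\in Q$.
Let $F\subset TZ$ be the horizontal distribution of the Levi-Civita connection, and put
$\sigma(J)=-J$. For the following facts see \cite[\S\S4, 6]{Salamon} and
\cite[Chapters~13--14]{Besse}, and for $n=1$ also \cite{AHS,FK}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $Z$ is a complex manifold of dimension $2n+1$, and $F$ is a holomorphic contact
distribution. The involution $\sigma$ is antiholomorphic and preserves $F$. The fibers of $\pi$
are holomorphic curves, and $L:=TZ/F$ restricts on each of them to its tangent bundle $\OO(2)$.
\item\label{T2} The round metrics of the fibers define a Hermitian metric on $L\cong\ker d\pi$.
Its curvature is the K\"ahler form of a metric on $Z$ for which, after a constant rescaling,
$\pi$ is a Riemannian submersion.
\item\label{T3} Let $C=\pi^{-1}(m)$, and identify its normal bundle $N_C$ with $C\times T_mM$ by
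$d\pi$. The holomorphic sections of $N_C$ are the maps $J\mapsto v+Jv'$ with $v,v'\in T_mM$.
Write $T_mM\otimes\CC=E\otimes H$, with $E$ and $H$ the standard representations of $\Sp(n)$ and
$\Sp(1)$. Then $C=\PP(H)$ and $N_C=E\otimes\OO(1)$, and the natural action of
$\operatorname{SL}(H)$ on this bundle restricts to $q\cdot(J,v)=(qJq^{-1},qv)$ for
$q\in\Sp(1)$.
\end{enumerate}
By \ref{T2}, $L$ is ample. The contact condition gives $K_Z^{-1}\cong L^{n+1}$, so $Z$ is Fano
and hence simply connected \cite{Kob}. As $\pi$ has connected fibers, $M$ is simply connected
too.

\subsection{Rational curves of minimal degree}
A \emph{rational curve} is a nonconstant morphism $f\colon\PP^1\to Z$, and its \emph{degree} is
$\deg f^*L$. It is \emph{free} if $f^*TZ$ is globally generated. We use three facts from
\cite[II.1.7, II.3.5, II.3.11]{Kollar}.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The rational curves of given degree with $f(\infty)$ prescribed form a
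quasi-projective scheme. Its tangent space at $f$ is $H^0(f^*TZ(-\infty))$, and it is smooth at
$f$ if $H^1(f^*TZ(-\infty))=0$.
\item\label{R2} The free curves form a smooth open subset $U\subset\Hom(\PP^1,Z)$, and the
evaluation map $U\times\PP^1\to Z$ is a submersion.
\item\label{R3} There is a countable union of proper subvarieties of $Z$ such that every rational
curve through a point outside it is free.
\end{enumerate}

\emph{Fix a point $y\in Z$ outside the union in \ref{R3}.} Put $m=\pi(y)$ and $C=\pi^{-1}(m)$,
and let $k$ be the least degree of a rational curve through $y$. Since $C$ has degree two,
$k\in\{1,2\}$.

\begin{lemma}\label{lem:test}
Let $D\subset Z$ be an irreducible hypersurface, and let $W\supset\Sing D$ be a closed algebraic
subset of codimension at least two in $Z$. Then some rational curve of degree $k$ avoids $W$,
meets $D$, and is transverse to $D$.
\end{lemma}

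\begin{proof}
First, $D\cdot C>0$. To see this, replace $C$ by the homologous fiber $C'$ through a smooth point
of $D$. If $C'\not\subset D$, the claim is clear. Otherwise, the derivative of the equation of
$D$ is a nonzero map $\OO(1)^{\oplus2n}\cong N_{C'}\to\OO(D)|_{C'}$, and again $D\cdot C'\ge1$.

Let $\gamma$ be a rational curve of degree $k$ through $y$. It is free, and by \ref{T1} its
conjugate $\bar\gamma(z):=\sigma(\gamma(\bar z))$ is also a free curve of degree $k$. The maps
$\pi\circ\gamma$ and $\pi\circ\bar\gamma$ differ by a reflection of the sphere. Hence
$[\gamma]+[\bar\gamma]$ pairs to zero with $\pi^*H^2(M,\RR)$, and to $2k$ with $c_1(L)$. These
classes span $H^2(Z,\RR)$ by Leray--Hirsch, so
\[
 [\gamma]+[\bar\gamma]=k[C]\quad\text{in }H_2(Z,\RR).
\]
Thus one of the two curves has positive intersection number with $D$. By \ref{R2} and Sard's
theorem, almost every small deformation of it avoids $W$ and is transverse to $D$.
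\end{proof}

\subsection{Conics on the cone and the function \texorpdfstring{$c$}{c}}
Let $X$ be the total space of $L^{-1}$ with the zero section removed. Elements of
$R_j:=H^0(Z,L^j)$ are functions on $X$, homogeneous of degree $j$. Put $R=\bigoplus_{j\ge0}R_j$.
The projection $TZ\to L$ defines an algebraic one-form $\theta$ on $X$, and the contact condition
says that $\omega:=d\theta$ is symplectic. The form $\theta$ is homogeneous of degree one and
vanishes on the fibers of $X\to Z$. Therefore
\begin{equation}\label{eq:weight}
 (b\phi)^*\theta=b\,\phi^*\theta
\end{equation}
for any holomorphic map $\phi$ into $X$ and any invertible holomorphic function $b$ on its domain.

A rational curve $f$ of degree $d$ has $f^*L^{-1}\cong\OO(-d)$. So it has a \emph{lift}, by which
we mean a morphism $\phi\colon\CC\to X$ over $f$ such that
\[
 \check\phi(w):=w^d\phi(1/w)
\]
also extends to a morphism $\CC\to X$. The lift is unique up to a constant factor. Fix
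$\hat y\in X$ over $y$. When $d=2$ and $f(\infty)=y$, we normalize the lift by
$\check\phi(0)=\hat y$. It then depends algebraically on $f$, and we identify $f$ with $\phi$.

Let $f_0$ be a parametrization of $C$ with $f_0(\infty)=y$. By \ref{T1} and \ref{T3},
\begin{equation}\label{eq:splitting}
 f_0^*TZ(-\infty)\cong\OO(1)\oplus\OO^{\oplus2n}.
\end{equation}
So the scheme in \ref{R1} is smooth of dimension $2n+2$ at $f_0$. Let $P$ be its irreducible
component through $f_0$, with the reduced structure. The connected group of affine
reparametrizations preserves $P$. On lifts, it acts by the translations $\phi(t)\mapsto\phi(t+t_0)$
and the scalings
\begin{equation}\label{eq:scaling}
 \phi(t)\longmapsto\lambda^2\phi(t/\lambda),\qquad\lambda\in\CC^\times.
\end{equation}

\begin{lemma}\label{lem:open}
At $f_0$, the map $P\to X$, $\phi\mapsto\phi(0)$, is a local isomorphism, and the map
$P\to T_yZ$, $f\mapsto\frac d{dw}\big|_{w=0}f(1/w)$, is a submersion.
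\end{lemma}

\begin{proof}
The bundle \eqref{eq:splitting} is generated by its sections at $\infty$, which gives the second
claim. It is also generated at $0$, so $f\mapsto f(0)\in Z$ is a submersion at $f_0$. Scaling
moves $\phi(0)$ along the fiber of $X\to Z$, and $\dim P=\dim X$. This gives the first claim.
\end{proof}

For $\phi\in P$ write $\phi^*\theta=c(t)\,dt$. By \eqref{eq:weight},
$\check\phi^*\theta=-c(1/w)\,dw$, so the entire function $c(t)$ is bounded, hence constant. We
obtain a regular function $c$ on $P$, with
\[
 \phi^*\theta=c(\phi)\,dt.
\]
It is invariant under translations, and \eqref{eq:scaling} multiplies it by $\lambda$. Since $C$
is transverse to $F$, we have $c(f_0)\ne0$. A dot will denote $d/dt$.

\begin{lemma}\label{lem:variation}
For every holomorphic one-parameter family $\phi_z$ in $P$,
\begin{equation}\label{eq:variation}
 2\,\frac{d}{dz}\,c(\phi_z)=\omega\Bigl(\frac{d}{dz}\phi_z(0),\ \dot\phi_z(0)\Bigr).
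\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi(z,t)=\phi_z(t)$, $\check\Phi(z,w)=\check\phi_z(w)$ and $c(z)=c(\phi_z)$. By
\eqref{eq:weight}, there is a holomorphic function $q$ with
\[
 \Phi^*\theta=c(z)\,dt+q(z,t)\,dz,\qquad
 \check\Phi^*\theta=-c(z)\,dw+w^2q(z,1/w)\,dz.
\]
Since $\check\Phi(z,0)=\hat y$, the vector $\partial_z\check\Phi$ vanishes along $w=0$. This has
two consequences. First, $w^2q(z,1/w)$ vanishes at $w=0$, so $q=\alpha(z)+\beta(z)t$. Second,
\[
 \check\Phi^*\omega=(c'+\beta+2\alpha w)\,dw\wedge dz
\]
vanishes at $w=0$, so $\beta=-c'$. Hence $\Phi^*\omega=(c'-\beta)\,dz\wedge dt=2c'\,dz\wedge dt$.
Evaluate at $t=0$.
\end{proof}

\section{Degenerating conics: a Newton polygon and a residue}\label{sec:newton}

In the model \eqref{eq:model}, the velocity $\dot\phi(0)$ can tend to infinity while $\phi(0)$
converges, but no faster than $1/c$. We now show that the same holds on every twistor space.

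\begin{proposition}\label{prop:bound}
Let $S$ be a compact Riemann surface, $\tau\mapsto\phi_\tau$ a rational map
$S\dashrightarrow P$, and $o\in S$. Suppose that $\phi_\tau(0)$ has a limit in $X$ as
$\tau\to o$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $c(\phi_\tau)$ and $c(\phi_\tau)\,\dot\phi_\tau(0)$ are bounded near $o$;
\item if $k=2$, then $\dot\phi_\tau(0)$ is bounded near $o$.
\end{enumerate}
\end{proposition}

\begin{proof}
We regard $\tau$ as a coordinate on a small disc $\Delta$ centered at $o$. Let $\nu$ denote the
order of the pole at $o$ of a meromorphic function, so that $\nu$ is negative at a zero and
$\nu(0)=-\infty$. Put $\psi(t)=t^{-1}\phi_\tau(t)$. For $a\in R_j$, the function $a(\phi_\tau(t))$
is a polynomial of degree at most $2j$ in $t$. Hence
\begin{equation}\label{eq:laurent}
 a(\psi(t))=\sum_{p=-j}^ja_p\,t^p,\qquad a_{-j}=a(\phi_\tau(0)),\qquad a_j=a(\hat y),
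\end{equation}
with coefficients $a_p$ meromorphic in $\tau$. For $r\in\RR$ set
\[
 \nu_r(a)=\max_p\bigl(\nu(a_p)+pr\bigr).
\]
Then $\nu_r(a+b)\le\max(\nu_r(a),\nu_r(b))$, and $\nu_r(ab)=\nu_r(a)+\nu_r(b)$ by Gauss's lemma.

\smallskip
\emph{The Newton polygon.} For all large $j$, the bundle $L^j$ is very ample and each $R_{ij}$ is
spanned by products of $i$ elements of $R_j$ \cite[Example~1.2.22]{Laz}. For such $j$ put
\[
 G(r)=\frac1j\max_{a\in R_j}\nu_r(a).
\]
The maximum may be taken over a basis. If $b\in R_i$, then $b^j$ is a polynomial of degree $i$
in elements of $R_j$, so
\begin{equation}\label{eq:G}
 \nu_r(b)\le i\,G(r).
\end{equation}
In particular, $G$ does not depend on the large integer $j$.

The function $G$ is convex and piecewise linear, with slopes in $[-1,1]\cap\frac1j\mathbf Z$.
Using both $j$ and $j+1$, we see that the slopes belong to $\{-1,0,1\}$. The coefficients $a_j$
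in \eqref{eq:laurent} have finite limits, not all zero, and by hypothesis so do the $a_{-j}$.
Thus $G(r)=|r|$ for large $|r|$. It follows that
\[
 G(r)=\max(|r|,\rho)\qquad\text{for some }\rho\ge0.
\]
Taking $r=\pm\rho$ in \eqref{eq:G} gives
\begin{equation}\label{eq:coefficients}
 \nu(b_p)\le(i-|p|)\,\rho\qquad(b\in R_i).
\end{equation}
For $a\in R_j$ we have $da(\dot\phi_\tau(0))=a_{1-j}$, and these differentials span every
cotangent space of $X$. So $\dot\phi_\tau(0)$ has a pole of order at most $\rho$. If $\rho=0$,
then $\dot\phi_\tau(0)$ and $c=\theta(\dot\phi_\tau(0))$ are bounded, and we are done. Assume from
now on that $\rho>0$. It suffices to show that $\nu(c)\le-\rho$ and that $k=1$.

\smallskip
\emph{The residue.} Choose a homogeneous $h\in R$ of degree $l>0$ with $\nu_0(h)=l\rho$. The
powers of $h$ have the same property. The open set $\{h\ne0\}\subset X$ is affine, with
coordinate ring $R[h^{-1}]$. So, after replacing $h$ by a power, we can write
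\[
 h\,\theta=\sum_{(a,b)}a\,db,
\]
a finite sum over pairs of homogeneous elements of $R$. Taking homogeneous components, we may
assume $\deg a+\deg b=l+1$. By \eqref{eq:weight}, $\psi^*\theta=c\,dt/t$. Pulling back by $\psi$
and comparing coefficients of $dt/t$, we get
\[
 c\,h_0=\sum_{(a,b)}\ \sum_{p\ne0}p\,a_{-p}\,b_p.
\]
By \eqref{eq:coefficients}, each term on the right has pole order at most
$(l+1-2|p|)\rho\le(l-1)\rho$. Also by \eqref{eq:coefficients}, only the coefficient $h_0$ can
attain the maximum $\nu_0(h)=l\rho$. Thus $\nu(h_0)=l\rho$ and $\nu(c)\le-\rho$, which proves (i).

\smallskip
\emph{The limit curve.} Embed $Z$ by $L^j$. The map $(\tau,t)\mapsto f_\tau(t)$ underlying
$\phi_\tau$ has homogeneous coordinates $\tau^{j\rho}a(\phi_\tau(t))$, where $a$ runs over a
basis of $R_j$; note that $j\rho=jG(0)$ is an integer. By \eqref{eq:coefficients}, these are
holomorphic sections of $\OO(2j)$ on $\Delta\times\PP^1$. At $\tau=0$ they are constant multiples
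of $t^j$, not all zero. So the map is undefined exactly at $(0,0)$ and $(0,\infty)$.

Resolve it by blowing up points. Over each of these two points, some exceptional curve is not
contracted, since otherwise the map would extend there. The whole fiber over $\tau=0$ has degree
two. Hence it has exactly two components that are not contracted, each of degree one. The fiber is
connected, so its image is the union of these two curves. The image contains
$y=f_\tau(\infty)$, and therefore $k=1$. This proves (ii).
\end{proof}

\begin{remark}
The estimate $\nu(c)\le-\rho$ holds because the term $a_0b_0$, which could have the largest pole,
does not contribute to the residue of $a\,db$. The model \eqref{eq:model} shows that it is sharp.
\end{remark}

\section{The square of \texorpdfstring{$c$}{c} is a section of the contact line bundle}
\label{sec:section}

Our aim here is the following statement, which recovers the function
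$\langle\,\cdot\,,\hat y\rangle$ of Subsection~\ref{subsec:model}.

\begin{theorem}\label{thm:section}
There is a section $s\in H^0(Z,L)=R_1$ such that $s(\phi(0))=c(\phi)^2$ for all $\phi\in P$.
\end{theorem}

We first examine the branches of $c^2$ along a rational curve of degree $k$. This curve need not
pass through $y$.

\begin{lemma}\label{lem:linear}
Let $\kappa\colon\CC\to X$ be a lift of a rational curve of degree $k$. Let $S$ be a compact
connected Riemann surface, $z$ a nonconstant meromorphic function on $S$, and
$\phi\colon S\dashrightarrow P$ a rational map with $\phi(0)=\kappa(z)$. Then $c(\phi)^2$ is a
polynomial in $z$ of degree at most $k$.
\end{lemma}

\begin{proof}
Put $u=c(\phi)^2$ if $k=1$, and $u=c(\phi)$ if $k=2$. By \eqref{eq:variation},
\[
 \frac{du}{dz}=\frac1k\,\omega\bigl(\kappa'(z),\ c^{2-k}\dot\phi(0)\bigr).
\]
So, by Proposition~\ref{prop:bound}, the meromorphic functions $u$ and $du/dz$ are finite at
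every point of $S$ where $z$ is finite, including the ramification points of $z$.

For the remaining points, pass if necessary to a double cover of $S$ on which $\lambda=z^{-k/2}$
is meromorphic, and apply \eqref{eq:scaling}. With $\check z=1/z$, this replaces $\kappa(z)$ by
$\check\kappa(\check z)$ and $u$ by $\check u=u/z$. The same argument shows that $\check u$ and
$d\check u/d\check z$ are finite where $\check z=0$. Hence so is
\[
 \frac{du}{dz}=\check u-\check z\,\frac{d\check u}{d\check z}.
\]
Thus $du/dz$ has no poles, and is constant. So $u$ is an affine function of $z$, and $c^2=u^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
For $\phi\in P$, let $\mu(\phi)\in L_{f(0)}$ be the linear form on $\CC\phi(0)$ whose value at
$\phi(0)$ is $c(\phi)^2$. This defines a morphism $\mu$ from $P$ to the total space of $L$, which
is constant on the one-dimensional orbits of \eqref{eq:scaling}. The closure $\Sigma$ of $\mu(P)$
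is therefore irreducible of dimension at most $2n+1$, and it dominates $Z$ by
Lemma~\ref{lem:open}. Choose a reduced hypersurface $B\subset Z$ such that the part
$\Sigma^\circ$ of $\Sigma$ over $Z\setminus B$ is contained in $\mu(P)$ and is a finite
unramified covering of $Z\setminus B$. This covering is connected.

Let $\gamma$ be a rational curve of degree $k$ not contained in $B$, with lift $\kappa$. We claim:
\begin{equation}\label{eq:claim}
 \text{each component $\Gamma$ of $\gamma^*\Sigma^\circ$ lies in the graph of an element of
 $H^0(\PP^1,\gamma^*L)$.}
\end{equation}
Indeed, a point of $\Gamma$ over $z\in\CC$ has the form $(z,\mu(\phi))$, and after scaling we may
assume $\phi(0)=\kappa(z)$. The pairs $(z,\phi)$ so obtained form an algebraic set dominating
$\Gamma$. Choose in it an irreducible curve dominating $\Gamma$, and apply Lemma~\ref{lem:linear}
to its smooth projective model. Pairing with $\kappa$ identifies $H^0(\PP^1,\gamma^*L)$ with the
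polynomials of degree at most $k$, so \eqref{eq:claim} follows.

Let $D$ be a component of $B$, and take $\gamma$ from Lemma~\ref{lem:test} with $W=\Sing B$. A
small circle around a point of $\gamma^{-1}(D)$ maps to a meridian of $D$. By \eqref{eq:claim},
this meridian acts trivially on the sheets of $\Sigma^\circ$. Since $Z$ is simply connected, the
conjugates of these meridians, one for each $D$, generate $\pi_1(Z\setminus B)$. So
$\Sigma^\circ$ has a single sheet. It is thus the graph of a rational section $s$ of $L$, regular
outside $B$.

Suppose that $s$ has a pole along $D$. Add to $W$ the intersection of $D$ with the divisor of
zeros of $s$, and choose $\gamma$ again. Then $\gamma^*s$ has a pole, contrary to
\eqref{eq:claim}. Hence $s\in H^0(Z,L)$. The equality $s(\phi(0))=c(\phi)^2$ holds on the dense
open subset of $P$ where $f(0)\notin B$, and therefore on all of $P$.
\end{proof}

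\section{From the section to a geodesic symmetry}\label{sec:symmetry}

It remains to turn $s$ into an isometry of $M$. In the model of Subsection~\ref{subsec:model},
the Hamiltonian vector field of $s$ is a nilpotent element in the complexified $\mathfrak{sp}(1)$
of the isotropy algebra at $m$. We check that it behaves in this way in general.

\subsection{A contact vector field with a double zero}

\begin{proposition}\label{prop:field}
There is a holomorphic vector field $\xi$ on $Z$ which preserves $F$, vanishes to second order at
$y$, and restricts to a nonzero vector field tangent to $C$.
\end{proposition}

\begin{proof}
Define $\hat\xi$ on $X$ by $\omega(\,\cdot\,,\hat\xi)=ds$. It preserves $\omega$. Since $\omega$
and $s$ are both homogeneous of degree one, it commutes with the Euler field $\mathcal E$, and so
it preserves $\theta=\iota_{\mathcal E}\omega$. Hence it descends to a vector field $\xi$ on $Z$
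preserving $F$.

Differentiate $s(\phi(0))=c(\phi)^2$ along a family in $P$. By \eqref{eq:variation},
$ds(V)=\omega(V,c\,\dot\phi(0))$, where $V$ is the variation of $\phi(0)$. Near $f_0$ the vector
$V$ is arbitrary, by Lemma~\ref{lem:open}. So $\hat\xi(\phi(0))=c\,\dot\phi(0)$ near $f_0$, and
then on all of $P$ by irreducibility. Translating $t$, we obtain
\[
 \hat\xi(\phi(t))=c(\phi)\,\dot\phi(t)\qquad(\phi\in P,\ t\in\CC).
\]
In particular $\xi|_C=c(f_0)\,\partial_t\ne0$. For any $f\in P$ we also get
\[
 \xi(f(1/w))=-c\,w^2\,\frac d{dw}f(1/w)=O(w^2).
\]
So $\xi(y)=0$, and the linear part of $\xi$ at $y$ kills $\frac d{dw}\big|_{w=0}f(1/w)$. These
vectors span $T_yZ$ by Lemma~\ref{lem:open}, so the linear part is zero.
\end{proof}

\subsection{The geodesic symmetry}

We now view a holomorphic vector field as a real vector field whose flow is holomorphic.

\begin{proposition}\label{prop:symmetry}
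Some isometry of $M$ fixes $m$ and acts as $-\operatorname{Id}$ on $T_mM$.
\end{proposition}

\begin{proof}
By \ref{T1}, the vector field $\zeta=\xi+\sigma_*\xi$ is holomorphic, preserves $F$, and is
invariant under $\sigma$. We recall the standard reason why its flow covers isometries of $M$.
Along any fiber of $\pi$, the normal component of $\zeta$ has the form $J\mapsto v+Jv'$ by
\ref{T3}, and invariance under $\sigma$ gives $v'=0$. So $\zeta$ projects to a vector field on
$M$, and its flow maps fibers to fibers. These maps of spheres are holomorphic and commute with
the antipodal maps, so they are isometries. The flow therefore preserves the Hermitian metric of
$L$, and hence its curvature. By \ref{T2}, the induced flow on $M$ is isometric.

Since $\xi$ is tangent to $C$, it acts infinitesimally on $N_C=E\otimes\OO(1)$. The field
$\xi|_C$ has a double zero at $y$, so it is induced by a nonzero nilpotent element
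$\eta\in\mathfrak{sl}(H)$. The actions of $\xi$ and $\eta$ on $N_C$ cover the same vector field on
$C$. Their difference is thus a holomorphic endomorphism of $E\otimes\OO(1)$, that is, a constant
element of $\End E$. On the fiber over $y$ both actions are zero: for $\xi$ by
Proposition~\ref{prop:field}, and for $\eta$ because it is nilpotent. Hence $\xi$ acts on $N_C$
as $\eta$.

Write $\eta=\eta_1+i\eta_2$ with $\eta_1,\eta_2\in\mathfrak{sp}(1)$. Then $\eta_1\ne0$, because
$i\eta_2$ is semisimple. On $N_C$, the involution $\sigma(J,v)=(-J,v)$ is antiholomorphic and
commutes with $\Sp(1)$. So $\sigma_*\xi$ acts as $\eta_1-i\eta_2$, and $\zeta$ acts as $2\eta_1$.
Every nontrivial one-parameter subgroup of $\Sp(1)$ contains $-1$. At some time, therefore, the
flow of $\zeta$ acts on $N_C=C\times T_mM$ by $(J,v)\mapsto(J,-v)$. The corresponding isometry of
$M$ is the one we want.
\end{proof}

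\begin{proof}[Proof of Theorem~\ref{thm:main}]
The covariant derivative of the curvature is a tensor of odd order, so it vanishes at $m=\pi(y)$
by Proposition~\ref{prop:symmetry}. The points $y$ allowed by \ref{R3} are dense in $Z$, by
Baire's theorem. Hence the curvature of $M$ is parallel. We saw in Section~\ref{sec:conics} that
$M$ is compact and simply connected. By Cartan's theorem it is a symmetric space, and so it is
homothetic to a Wolf space.
\end{proof}

\end{document}
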